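# Optimal Distribution-Dependent Regret Rates for Bandits with Knapsacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logarithmic regret bounds for Bandits with Knapsacks with random consumption are known under nondegeneracy assumptions on the fluid linear program. We determine what can be achieved with no such assumption, when regret is measured against the optimal dynamic policy and budgets are proportional to $B$. Among bounds whose constants depend on the mean rewards and consumptions, the optimal rate is $\ln B$ for one or two resources, $B^{1/3}$ for three resources, and $\sqrt B$ for four or more. A single algorithm attains all three rates without prior information, and it has logarithmic regret for any number of resources when the dual optimum is unique. Even if constants may depend on the entire distributions, logarithmic regret on every instance is possible if and only if there are at most two resources.

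## 1. Introduction.

### 1.1. Motivation.

In the Bandits with Knapsacks (BwK) model [3], each pull of an arm earns a reward and depletes several resources. Flajolet and Jaillet [7] proved logarithmic regret bounds in four cases. The two cases that combine several resources with random consumption exclude degenerate fluid programs, and they require some knowledge of the instance.

Flajolet and Jaillet also showed why their analysis needs this exclusion: under degeneracy, the fluid value can exceed the value of the best policy by order $\sqrt B$. This does not settle whether the regret, measured against the best policy, can still be logarithmic.

On a degenerate instance, fluctuations in consumption are costly. An oracle therefore chooses among equally profitable arms according to their noise, and a learner has to imitate that choice. We show that the difficulty of doing so depends on the number of resources, time included.

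- With two resources, it suffices to find the least noisy optimal arm.
- With three resources, the best noise depends on the means of suboptimal arms, which are expensive to learn.
- With four resources, it also depends on past fluctuations, which the learner cannot separate from the unknown means.

### 1.2. Problem statement and contributions.

We use the model of [7]. There are $K$ arms and $C$ resources, one of which may be time. A pull of arm $k$ reveals a reward in $[0,1]$ and a consumption vector $c\in[0,1]^C$, drawn from an unknown law $\nu_k$ independently of the past. The means are $r_k$ and $a_k\neq0$, and we write $\mu=(r_k,a_k)_k$.

The budget vector is $Bb$, where $b\in(0,1]^C$ is fixed. The game ends at the first round $\tau^*$ in which some budget is exceeded, and the rewards of earlier rounds are collected. Let $\mathrm{OPT}$ be the best expected payoff of a non-anticipating oracle that knows $\nu$. The regret $R_B(\nu)$ is $\mathrm{OPT}$ minus the expected payoff of the algorithm.

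Bounds stated in terms of gaps, such as those of [15], depend on $\nu$ only through $\mu$. They are therefore bounds on
$$\bar R_B(\mu)=\sup\{R_B(\nu):\nu\text{ has means }\mu\}.$$
Let $q\in\{0,\dots,C-1\}$ be the dimension of the set $Y$ of minimizers of $y\cdot b$ over $\{y\ge0: y\cdot a_k\ge r_k\ \forall k\}$. The existence of a nondegenerate optimal basis implies $q=0$.

**Contributions.**

**Theorem 1.** *There is an algorithm, given only $K$, $B$ and $b$, such that for every $\mu$:*

- *(a) $\bar R_B(\mu)=O(\ln B)$ if $q=0$;*
- *(b) $\bar R_B(\mu)=O(\ln B)$ if $C\le2$;*
- *(c) $\bar R_B(\mu)=O(B^{1/4}\ln^{3/2}B)$ if $q=1$;*
- *(d) $\bar R_B(\mu)=O(B^{1/3})$ if $q=C-1$;*
- *(e) $\bar R_B(\mu)=O(\sqrt B)$ in all cases.*

**Theorem 2.** *Fix any algorithm. For suitable $b$ and $K\le7$, with time as one of the resources:*

- *(a) if $C\ge4$, some fixed $\nu$ has $\limsup_B R_B(\nu)/\sqrt B>0$;*
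- *(b) if $C\ge3$, some fixed $\mu$ has $\limsup_B\bar R_B(\mu)/B^{1/3}>0$;*
- *(c) if $C\ge3$, some fixed $\nu$ has $R_B(\nu)\ge B^{1/6}/\ln^2B$ for infinitely many $B$.*

Parts (a), (c) and (d) of Theorem 1 cover every instance with $C=3$. Standard bandits are a special case of BwK, so no algorithm has regret $o(\ln B)$ on every instance [14]. This gives the following.

**Corollary.** *The optimal rate that one algorithm can guarantee for $\bar R_B(\mu)$, for every $\mu$, is*
$$\ln B\quad(C\le2),\qquad B^{1/3}\quad(C=3),\qquad\sqrt B\quad(C\ge4).$$
*An algorithm with $R_B(\nu)=O_\nu(\ln B)$ on every instance exists if and only if $C\le2$.*

The results concern rates. Our constants are not explicit, and we do not improve the finite-time constants known for nondegenerate instances.

### 1.3. Literature review.

The worst-case regret is $\tilde O(\sqrt B)$ [1, 3]. The closest work to ours is [7] and its improvement by Li, Sun and Ye [15]. The latter obtain logarithmic regret with polynomial dependence on $K$ and $C$ when the fluid optimum is unique and nondegenerate. Theorem 1(a) is a modest extension of their hypothesis, and we use their decomposition of the loss into reduced costs and leftover resources. Our main contribution concerns $q\ge1$.

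Sankararaman and Slivkins [17] prove logarithmic regret for $C=2$ when a single arm is optimal, against the weaker benchmark of the best fixed distribution. Their $\sqrt B$ lower bounds use pairs of instances whose means vary with the horizon, whereas the means in Theorem 2 are fixed.

Logarithmic or polylogarithmic bounds are also known for replenishable resources [13] and for known consumptions [5, 18]. The last of these assumes a unique dual optimum. With known distributions, re-solving gives bounded loss in network revenue management under nondegeneracy [11] and, against a hindsight benchmark, without it [4].

We borrow several other ideas:

- optimistic indices and linear programs [1, 2];
- re-solving at a sparse sequence of times [4, 11];
- exponential drift estimates [9];
- Hodges-type thresholding to detect exact ties;
- Lindeberg's replacement method.

**Organization.** Section 2 presents the common tools. Sections 3, 4 and 5 prove Theorem 1, and Section 6 proves Theorem 2. Four technical proofs are in the Appendix.

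**Notations.** We write $\|\cdot\|$ for the $\ell_1$ norm, $|\cdot|$ for the Euclidean norm, and $e_i$ for the unit vectors. We set
$$L=\ln B,\qquad s_0=L\sqrt B,\qquad\rho=L\sqrt{s_0}=B^{1/4}L^{3/2}.$$
Throughout, $B$ is large. Hidden constants, and positive constants denoted by $\kappa$, depend only on $\mu$ and $b$.

## 2. Algorithmic ideas.

### 2.1. Preliminaries.

To the arms we add $C$ *discard* columns, each with reward $0$ and deterministic consumption $e_i$. A discard is a bookkeeping operation and takes no round. Let $A$ be the matrix of all columns $a_j$, and let
$$f(x)=\max\{r\cdot\xi:A\xi=x,\ \xi\ge0\},\qquad v=f(b).$$
Let $P$ be the set of maximizers for $x=b$, and $S$ the union of their supports. Let $V=\mathrm{span}\{a_j:j\in S\}$, and let $\Pi$ be the orthogonal projection on $V^\perp$.

Fix $\bar y$ in the relative interior of the polytope $Y$, taking the midpoint if $q=1$. By strict complementarity [8], $\Delta_j=\bar y\cdot a_j-r_j\ge0$ vanishes exactly on $S$. It follows that:

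- $P$ consists of the feasible $\xi$ supported on $S$;
- $b$ is interior, relative to $V$, to the cone generated by $(a_j)_{j\in S}$;
- $Y-\bar y$ is a neighborhood of $0$ in $V^\perp$, so $\dim V=C-q$.

Hoffman's error bound [10] gives, for all $\xi\ge0$,
$$\mathrm{dist}(\xi,P)=O\big(\|A\xi-b\|+(v-r\cdot\xi)_+\big).\tag{1}$$

Define the *fluctuation cost*
$$g(x)=\max_{y\in Y}(\bar y-y)\cdot x.$$
It is nonnegative and Lipschitz, and $g(x)=g(\Pi x)$. If $q=1$, then $g(x)=\gamma|w\cdot x|$ for a unit vector $w\perp V$ and some $\gamma>0$. When the direction of $x$ is close to that of $b$, an optimal dual vertex for $f(x)$ lies in $Y$, so
$$f(x)=\bar y\cdot x-g(x).\tag{2}$$

During a run, $N$ denotes the vector of column counts and $M$ the sum of mean minus realized consumption. The remaining budget is $x=Bb-AN+M$. The *loss* is
$$\ell=\bar y\cdot x+\Delta\cdot N,$$
and we put $\ell^*=Bv-\mathrm{OPT}$.

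For an arbitrary algorithm, $\ell$ is evaluated at $\tau^*$. Our own algorithms *halt* when $\min_ix(i)<1$, when their instructions end, or when an instruction is undefined. Their loss is evaluated at that time, and any later rewards are ignored.

In both cases, Hoeffding's inequality shows that the number of steps has $L^2$ norm $O(B)$. Hence $\mathbb E\|M\|=O(\sqrt B)$. Moreover, events of probability $O(B^{-2})$ contribute only $O(1)$ to the expectations below.

**Lemma 1.** *An algorithm that halts has $R_B\le\mathbb E\ell-\ell^*$. An arbitrary algorithm has $R_B=\mathbb E\ell-\ell^*+O(1)$, and on every path:*

- *(i) $\ell\ge g(M)-O(1)$;*
- *(ii) some $\xi\in P$ satisfies $|N_k-B\xi_k|=O(1+|\ell|+\|M\|)$ for all arms $k$.*

*Proof.* We have $Bv-r\cdot N=\ell-\bar y\cdot M$. Wald's identity gives the first two claims, since the reward of round $\tau^*$ is at most $1$.

At $\tau^*$, every coordinate of $x$ is at least $-1$. For $y\in Y$, therefore,
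$$Bv-r\cdot N\ge y\cdot(Bb-AN)\ge-y\cdot M-\|y\|,$$
which proves (i). For (ii), add the fractional discards $x_+$ to $N$, divide by $B$, and apply (1). ∎

The next lemma evaluates one-dimensional fluctuation costs. Let $G$ be standard normal, let $\varphi(u,z)=\mathbb E|z+\sqrt uG|$, and let $p(u,\cdot)$ be the density of $\sqrt uG$.

**Lemma 2.** *Let $X$ be a martingale with increments bounded by a constant. Let $\sigma_t^2$ be the conditional variances of the increments and $\langle X\rangle_t=\sum_{i\le t}\sigma_i^2$.*

*(a) Suppose $X_0=0$ and $U\ge0$. Every finite stopping time $\tau$ satisfies*
$$\mathbb E\big[|X_\tau|;\langle X\rangle_\tau\le U\big]\le\sqrt{2U/\pi}+O(\ln(2+U)).$$
*If $\tau_0=\min\{t:\langle X\rangle_t\ge U\}$ is finite, then $\mathbb E|X_{\tau_0}|\ge\sqrt{2U/\pi}-O(\ln(2+U))$.*

*(b) Suppose $\sigma^2=\Theta(1)$ and put $u_t=1+(n-t)\sigma^2$. Then*
$$\mathbb E|X_n|=\mathbb E\varphi(u_0,X_0)+\mathbb E\sum_{t<n}(\sigma_{t+1}^2-\sigma^2)\,p(u_t,X_t)+O(\ln n).$$

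### 2.2. Solution methodology.

Attach to each arm an i.i.d. sequence of outcomes, and put $\epsilon(m)=2(C+1)\sqrt{L/m}$. The *clean event* requires the following of every run of $m$ consecutive outcomes among the first $B^2$ of any arm.

- The empirical means satisfy $|\hat r-r|+\|\hat a-a\|\le\epsilon(m)$.
- For all unit $u$, the empirical mean of $(u\cdot c)^2$ is within $\epsilon(m)$ of its expectation.
- If $C=2$ and $u\perp b$ is a unit vector, the square roots of these two quantities are also within $\epsilon(m)$ of each other.

This event has probability $1-O(B^{-4})$. For the first two items, apply Hoeffding's inequality to the coordinates and their pairwise products. For the third, Chernoff's bound and the domination of squared Hellinger distance by relative entropy give $\mathbb P(|\sqrt{\bar Z}-\sqrt{\mathbb EZ}|\ge t)\le2e^{-mt^2}$ for averages of $[0,1]$-valued variables.

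On the clean event, every game lasts $O(B)$ steps and $\|M\|=O(\sqrt{BL})$ throughout. We write $\epsilon_k=\epsilon(N_k)$ for arms and $\epsilon_j=0$ for discards.

> **Step-Identify.** Pull each arm until $\|\hat a_k\|\ge5\epsilon_k$. Then repeatedly compute
> $$v_-=\max\{(\hat r-\epsilon)\cdot\xi:\ \xi\ge0,\ \hat A\xi+(\epsilon\cdot\xi)\mathbf 1\le b\},$$
> $$Q=\{\xi\ge0:\ \|\hat A\xi-b\|\le\epsilon\cdot\xi,\ (\hat r+\epsilon)\cdot\xi\ge v_-\},$$
> together with $\omega_j=\max_{\xi\in Q}\xi_j$ and $\eta=\max_k\omega_k\epsilon_k$. While $\eta>L^{-1/2}$, pull an arm attaining $\eta$.
>
> Output $\hat S=\{j:\omega_j\ge L^{-1/4}\}$. Let $C-\hat q$ be the number of singular values of $\hat A_{\hat S}$ that are at least $L^{-1/4}$.

**Lemma 3.** *On the clean event, Step-Identify makes $O(L^2)$ pulls, of which $O(L)$ are outside $S$. It ends with $\hat S=S$, $\hat q=q$, $|v-v_-|=O(L^{-1/2})$, and $\epsilon_k=O(L^{-1/2})$ for $k\in S$.*

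*Proof.* The initial sampling takes $O(L)$ pulls and ensures that $\epsilon_k\le\|a_k\|/4$ from then on. Every $\xi\in Q$ then has
$$\|A\xi-b\|\le2\epsilon\cdot\xi\le\|A\xi\|/2.$$
Since the columns are nonnegative and nonzero, $\omega_j=O(1)$. Also $v_-\le v$, so $P\subset Q$ and $\omega_j=\Omega(1)$ on $S$.

On $Q$ we have $\epsilon\cdot\xi\le K\eta$. Dividing a point of $P$ by $1+2K\eta/\min_ib(i)$ makes it feasible for the program defining $v_-$, so $v_-\ge v-O(\eta)$. By (1), $Q$ lies within $O(\eta)$ of $P$. Thus $\omega_j=O(\eta)$ for $j\notin S$.

If an arm $k\notin S$ is pulled, then $\eta=\omega_k\epsilon_k=O(\eta)\epsilon_k$, which forces $\epsilon_k=\Omega(1)$. Any pulled arm has $\epsilon_k=\Omega(L^{-1/2})$. This bounds the numbers of pulls. The other claims follow from $\eta\le L^{-1/2}$ at termination. ∎

The algorithm then continues according to $\hat q$:

- as in Section 4 if $C=2$ and $\hat q=1$;
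- as in Section 5 if $C\ge3$ and $\hat q\in\{1,C-1\}$;
- as in Section 3 otherwise.

We write $S$ and $q$ for the identified values.

Two subroutines will be used. The first takes a set $I$ of columns, a target $x^\circ$ in their cone, and bounded scores $\psi_j$. The estimates $\hat\psi_j$ must be within $\epsilon_j$ of $\psi_j$ on the clean event.

> **Track.** Let $s=\|x^\circ\|$ and $H=\lceil\sqrt s\rceil$. Repeat $H$ times: maximize $(\hat\psi+\epsilon)\cdot u$ over $u\ge0$ supported on $I$ with $\|\hat Au-x^\circ/H\|\le\epsilon\cdot u$, and execute each column $j$ exactly $\lfloor u_j\rfloor$ times.

We may analyze a routine as if it ran to completion. Consumption is nonnegative, so the routine is not interrupted if its final $x$ has all coordinates at least $1$.

**Lemma 4.** *Let $1\le s=O(B)$. On the clean event, the counts $N'$ of Track satisfy*
$$\psi\cdot N'\ge\max\{\psi\cdot\xi:A\xi=x^\circ,\ \xi\ge0\text{ supported on }I\}-O(\sqrt{sL}).$$
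*Both $AN'$ and the realized consumption are within $O(\sqrt{sL})$ of $x^\circ$.*

*Proof.* Let $\xi^*$ attain the maximum. Then $\xi^*/H$ is feasible in every block, so
$$\psi\cdot u\ge\psi\cdot\xi^*/H-2\epsilon\cdot u,\qquad\|Au-x^\circ/H\|\le2\epsilon\cdot u.$$
As in Lemma 3, $\|u\|=O(\sqrt s)$. Rounding contributes $O(H)$ in total, and noise contributes $O(\sqrt{sL})$.

It remains to sum $\epsilon_k\lfloor u_k\rfloor$ over the blocks. Blocks that start with $N_k$ below the largest block size contain $O(\sqrt s)$ pulls of $k$ in total. In every other block $N_k$ at most doubles, so these blocks contribute $O(\sum_{m\le O(s)}\sqrt{L/m})=O(\sqrt{sL})$. ∎

> **Finish.** From the current $x$, run Track on all columns with $\psi=r$ and target $(1-L/\sqrt{s_0})x$. Then halt.

**Lemma 5.** *Suppose Finish starts with counts $N$ and state $x=s_0b+O(\sqrt{BL})$. On the clean event, the final loss is at most $\Delta\cdot N+g(x)+O(\rho)$.*

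*Proof.* Each resource has a reserve of order $\rho$, which dominates the error $O(\sqrt{s_0L})$. So Track completes and leaves $O(\rho)$ resources. By Lemma 4 and (2),
$$\Delta\cdot N'=\bar y\cdot AN'-r\cdot N'\le\bar y\cdot x-f(x)+O(\rho)=g(x)+O(\rho).\qquad∎$$

## 3. Arbitrarily many resources.

**Specification of the algorithm.** For $h=1,\dots,\lceil\log_2B\rceil$, put $B_h=2^{-h}B$. Choose $u\ge0$, supported on $S$, that minimizes $\|x-B_hb-\hat Au\|$. Execute $\lfloor u\rfloor$.

**Regret analysis.**

**Proposition 1.** *Whatever the value of $q$, this rule has $\mathbb E\ell=O(L+\sigma\sqrt B)$, where $\sigma^2=\max_{k\in S}\mathbb E_k|\Pi c|^2$.*

*Proof.* Work on the clean event. Let $Z$ be the largest value of $\|\Pi x\|$ during the run, and let $D_h=\|x-B_hb\|$ after block $h$. Thus $D_0=O(L^2)$. Choose $\kappa<\min_ib(i)/2$ such that every vector within $2\kappa$ of $b$ projects on $V$ into the cone of $(a_j)_{j\in S}$.

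Suppose $D_{h-1}\le\kappa B_{h-1}$. At the start of block $h$, we then have $x-B_hb-\Pi x=Au^\circ$ for some $u^\circ\ge0$ supported on $S$, with $\|u^\circ\|=O(B_h)$. Comparison with $u=0$ shows that the minimizer also has norm $O(B_h)$. Comparison with $u^\circ$ then gives
$$D_h\le Z+O\big(B_hL^{-1/2}+\sqrt{B_hL}+1\big).$$
This is at most $\kappa B_h$ as long as $B_h\ge\Lambda(Z+L)$, for a large constant $\Lambda$. In that case the block completes.

By induction, the final $\|x\|$ is $O(Z+L)$, and hence $\ell=O(Z+L)$. Up to $O(L)$, $\Pi x$ equals the martingale $-\sum\Pi c$, summed over the steps in $S$. Doob's inequality finishes the proof. ∎

Lemma 1 gives $\ell^*\ge-O(1)$, and $\sigma=0$ when $q=0$. This proves Theorem 1(a), and it proves (e) in the cases not treated below. It also shows that $\ell^*=O(\sqrt B)$.

We also have $\sigma=0$ when consumption is deterministic. This rule therefore recovers the logarithmic rate in Case 2 of [7].

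## 4. Two resources.

Only $q=1$ remains. Then $a_k=\lambda_kb$ for $k\in S$, no discard belongs to $S$, and $w\perp b$ is known up to sign. Put
$$\sigma_k^2=\mathbb E_k(w\cdot c)^2,\qquad\sigma_*^2=\min_{\xi\in P}\sum_{k\in S}\sigma_k^2\xi_k.\tag{3}$$
In the present case, $\sigma_*^2=\min_{k\in S}\sigma_k^2/\lambda_k$.

**Specification of the algorithm.**

> **Phase A.** While $|w\cdot x|\le\|x\|/L$, pull an arm $k\in S$ minimizing $(\hat\sigma_k-\epsilon_k)_+/\sqrt{\|\hat a_k\|+\epsilon_k}$. At the end, orient $w$ so that $w\cdot x\ge0$.
>
> **Phase B.** If $D=w\cdot x-\|x\|/L\le0$, pull a fixed arm of $S$. Otherwise execute a column $j\notin S$ maximizing
> $$I_j=\sup\Big\{\frac{r'-\hat y\cdot a'}{w\cdot a'}:\ |r'-\hat r_j|+\|a'-\hat a_j\|\le\epsilon_j,\ w\cdot a'>0\Big\}.$$
> Here $\hat y=v_-b/|b|^2$ and $\sup\emptyset=-\infty$. Repeat until halting.

**Regret analysis.** We first bound the loss of the oracle from below. Definition (3) makes sense whenever $q=1$.

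**Lemma 6.** *If $q=1$, then $\ell^*\ge\gamma\sigma_*\sqrt{2B/\pi}-O((BL)^{1/4})$. If moreover $C=2$, the error term is $O(L)$.*

*Proof.* Take any algorithm and let $X=w\cdot M$. By Lemma 1(ii),
$$\langle X\rangle_{\tau^*}\ge\sum_{k\in S}\sigma_k^2N_k\ge B\sigma_*^2-\chi\cdot O(1+|\ell|+\|M\|)$$
with $\chi=1$. If $C=2$, we may take $\chi=\sigma_*^2$ instead, because $\sigma_k^2\ge\sigma_*^2\lambda_k$.

Put $U=B\sigma_*^2-\chi\Lambda\sqrt{BL}$ for a large constant $\Lambda$. If $U\le0$, the claim is trivial. Otherwise, continue $X$ after $\tau^*$ by independent signs, and let $\tau_0$ be the first time that $\langle X\rangle\ge U$.

With probability $1-O(B^{-2})$, both $\|M\|$ and $|X_{\tau_0}|$ are $O(\sqrt{BL})$, with constants independent of $\Lambda$. On this event there are two cases.

- If $\tau^*<\tau_0$, the display and $\ell\ge-O(1)$ force $\ell\ge\gamma|X_{\tau_0}|$.
- If $\tau^*\ge\tau_0$, Lemma 1(i) gives $\ell\ge\gamma|X_{\tau^*}|-O(1)$.

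Hence, by Lemma 2(a),
$$\mathbb E\ell+O(1)\ge\gamma\,\mathbb E|X_{\tau^*\vee\tau_0}|\ge\gamma\,\mathbb E|X_{\tau_0}|\ge\gamma\sqrt{2U/\pi}-O(L).$$
Finally, $\sigma_*\sqrt B-\sqrt U$ is $O((BL)^{1/4})$ when $\chi=1$, and $O(\sqrt L)$ when $\chi=\sigma_*^2$. ∎

Let $x_A$ be the state at the end of Phase A, and $x_{\rm end}$ the state at halting.

**Lemma 7.** *We have $\mathbb E|w\cdot x_A|\le\sigma_*\sqrt{2B/\pi}+O(L)$.*

*Proof.* Let $h_k=\sigma_k/\sqrt{\|a_k\|}$ and $h_*=\min_{k\in S}h_k$, so that $\sigma_*^2=h_*^2\|b\|$. Work on the clean event. The index of $k$ lies between $h_k-O(\epsilon_k)$ and $h_k$. Considering its last pull, an arm used in Phase A therefore has $h_k\le h_*+O(\sqrt{L/N_k})$. The other arms have $N_k=O(L^2)$. By Minkowski's inequality,
$$\Big(\sum_{k\in S}N_k\sigma_k^2\Big)^{1/2}\le h_*\|AN\|^{1/2}+O(L)\le\sigma_*\sqrt B+O(L),$$
where we used $\|AN\|\le B\|b\|+O(\sqrt{BL})$.

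Up to $O(L)$, $w\cdot x_A$ is the martingale $-\sum w\cdot c$, summed over the pulls in $S$. Apply Lemma 2(a). ∎

The point $y^+=\bar y-\gamma w$ is an endpoint of $Y$. Call a column $j\notin S$ *good* if $y^+\cdot a_j=r_j$, that is, if $\Delta_j=\gamma\,w\cdot a_j$. Call it *bad* otherwise. A good column exists because $y^+$ is an endpoint, and every good column has $w\cdot a_j>0$.

**Lemma 8.** *On the clean event, Phase B executes $O(L)$ bad columns. Moreover, $\mathbb E\|x_{\rm end}\|=O(L)$.*

*Proof.* Write $y^+=vb/|b|^2+t^+w$. By Lemma 3, $\hat y+t^+w=y^+ +o(1)$. A good column therefore has $I_j\ge t^+-o(1)$.

A bad column has $r_j-y^+\cdot a_j\le-\kappa$. Once $\epsilon_j$ is below a suitable constant, every $(r',a')$ in its confidence set has $r'-\hat y\cdot a'-t^+w\cdot a'\le-\kappa/2$. Then $I_j\le t^+-\Omega(1)$, and $j$ is not selected. This proves the first claim. The second is a drift estimate, proved in Appendix B. ∎

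*Proof of Theorem 1(b).* On the clean event, $\Delta\cdot N$ is at most $O(L)$ plus $\gamma$ times the sum of $w\cdot a_j$ over the steps of Phase B. By Wald's identity, this sum has expectation $\mathbb E[w\cdot(x_A-x_{\rm end})]$. Lemmas 7 and 8 give
$$\mathbb E\ell\le\gamma\sigma_*\sqrt{2B/\pi}+O(L).$$
Subtract the bound of Lemma 6. ∎

**Applications.** Pricing one product with limited supply, procurement, and bidding under a budget and a horizon all have two resources. This is Case 3 of [7]. Theorem 1(b) removes all three additional assumptions made there.

## 5. Three resources.

The remaining cases for $C=3$ are $q=1$ and $q=C-1$. We treat them for every $C\ge3$.

### 5.1. A segment of dual solutions.

**Specification of the algorithm.** Pull each arm of $S$ another $\lceil\sqrt B\rceil$ times. Let $\hat w$ be a unit vector minimizing $|\hat w^{\mathsf T}\hat A_S|$. Run Track on $S$ with scores $\psi_j=-\mathbb E_j(\hat w\cdot c)^2$ and target $(B-s_0)b$. Then run Finish.

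**Regret analysis.**

*Proof of Theorem 1(c).* Work on the clean event. We have $|\hat w^{\mathsf T}A_S|=O(B^{-1/4}\sqrt L)$. Since $A_S$ has rank $C-1$, it follows that $|\hat w-w|=O(B^{-1/4}\sqrt L)$ for a suitable sign of $w$.

For counts $N$ of size $O(B)$, define
$$[u]_N=\Big(\sum_{j\in S}N_j\,\mathbb E_j(u\cdot c)^2\Big)^{1/2}.$$
This is a seminorm in $u$, bounded by $O(\sqrt B|u|)$. Let $\xi^*$ attain the minimum in (3). By Lemma 4, Finish starts with
$$x=s_0b+O(\sqrt{BL}),\qquad[\hat w]_N^2\le[\hat w]_{B\xi^*}^2+O(\sqrt{BL}).$$
Hence $[w]_N\le\sigma_*\sqrt B+O(B^{1/4}\sqrt L)$.

As in Lemma 7, Lemma 2(a) now gives $\mathbb Eg(x)\le\gamma\sigma_*\sqrt{2B/\pi}+O(\rho)$. Lemmas 5 and 6 conclude the proof. ∎

### 5.2. A dual face of maximal dimension.

Suppose $q=C-1$. Then $a_k=\lambda_kb$ and $r_k=\lambda_kv$ for $k\in S$, and no discard belongs to $S$. The projection $\Pi$ on $b^\perp$ is known. Thus the learner observes the centered noise $\Pi c$ of the optimal arms exactly.

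What remains unknown is $g$, together with the covariances $\Sigma_k=\mathbb E_k[\Pi c\,(\Pi c)^{\mathsf T}]$. We estimate both and solve a Gaussian control problem.

**Specification of the algorithm.** Let $m=\lceil B^{2/3}\rceil$. Pull each arm of $S$ another $m$ times, and every other arm another $\lceil\sqrt m\rceil$ times. From these fresh samples, form $\hat r$, $\hat A$, the empirical second moments $\hat\Sigma_k$, and $\hat\lambda_k=\|\hat a_k\|/\|b\|$. Put $\hat v=\hat r_k/\hat\lambda_k$ for one fixed $k\in S$, and define
$$\hat Y=\{y:y\cdot b=\hat v,\ y\cdot\hat a_j\ge\hat r_j\ \forall j\notin S\},\qquad\hat g(z)=\max_{y\in\hat Y}(-y\cdot z),\qquad\hat Q_k=m\hat\Sigma_k+L^4I.$$
Let $J(s,z)=\hat g(z)$ for $s\le0$. For $s>0$, let
$$J(s,z)=\min_{k\in S}\mathbb E\,J\big(s-m\hat\lambda_k,\ z+\mathcal N(0,\hat Q_k)\big).\tag{4}$$

A *block rule* starts at $(s,z)=(B,0)$. While $s>0$, it selects $k\in S$ and draws $m$ outcomes of that arm. It subtracts $m\hat\lambda_k$ from $s$. It adds to $z$ the sum of $-\Pi c$ over the block, plus an independent $\mathcal N(0,L^4I)$ vector. We write $Z$ for the final value of $z$.

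The algorithm follows the block rule that is greedy for (4), and afterwards pulls a fixed arm of $S$. As soon as $\mathbf 1\cdot x\le s_0\|b\|$, even within a block, it switches to Finish.

**Regret analysis.** Let $\mathcal W$ denote the Wasserstein-1 distance. For bounded vectors with arbitrary covariance, a normal approximation with an extra logarithmic factor is known [6]. The small added noise lets us remove that factor.

**Lemma 9.** *Let $W$ be the maximum, over $k\in S$, of the distance $\mathcal W$ between the law of a block increment of arm $k$ and $\mathcal N(0,\hat Q_k)$. Then $\mathbb EW=O(1)$.*

*Proof of Theorem 1(d).* Let $\mathrm{err}$ be the largest error of the fresh mean estimates, and $\mathrm{err}_S$ the largest error on $S$. Then
$$\mathbb E\,\mathrm{err}=O(m^{-1/4}),\qquad\mathbb E\,\mathrm{err}_S=O(m^{-1/2}).$$
Condition on a sampling history consistent with the clean event, so that $\mathrm{err}=o(1)$. Put $m'=m+B\,\mathrm{err}_S$.

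*Step 1: the greedy rule is nearly the best block rule.* We have
$$Y=\{y:y\cdot b=v,\ y\cdot a_j\ge r_j\ \forall j\notin S\},$$
and $\bar y$ satisfies these inequalities strictly. Both $Y$ and $\hat Y$ are bounded, because the discards impose $y\ge0$.

A point of either set can be moved into the other by shifting it $O(\mathrm{err})$ along $b$, and then moving it a fraction $O(\mathrm{err})$ toward the correspondingly shifted $\bar y$. Hence
$$|\hat g(z)+\bar y\cdot z-g(z)|=O(\mathrm{err}\,|z|).$$
Every block rule has $\mathbb EZ=0$ and $\mathbb E|Z|=O(\sqrt B)$. Therefore $\mathbb Eg(Z)=\mathbb E\hat g(Z)+O(\mathrm{err}\sqrt B)$.

The functions $J(s,\cdot)$ are $O(1)$-Lipschitz, and a rule uses $O(B/m)$ blocks. Telescoping (4) gives $\mathbb E\hat g(Z)\ge J(B,0)-O(WB/m)$ for every rule, and $\mathbb E\hat g(Z)\le J(B,0)+O(WB/m)$ for the greedy rule. Thus, for every block rule,
$$\mathbb Eg(Z^{\rm greedy})\le\mathbb Eg(Z)+O\big(WB/m+\mathrm{err}\sqrt B\big).\tag{5}$$

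*Step 2: a block rule can imitate the oracle.* Take an oracle with $\mathbb E\ell\le\ell^*+O(1)=O(\sqrt B)$, and simulate it on independent outcomes. Whenever it needs an outcome of $k\in S$ that has not yet been drawn, open a block of $k$. If its game ends while $s>0$, open arbitrary blocks until $s\le0$. This defines a block rule.

Let $N_k$ be the oracle's count in its complete game, and $N'_k$ the number of outcomes of $k$ in the opened blocks. Either $N'_k\ge N_k$ for all $k\in S$, or $N'_k\le N_k+m$ for all $k\in S$. In both cases,
$$\sum_{k\in S}|N_k-N'_k|=O\Big(m+\Big|\sum_{k\in S}\lambda_k(N_k-N'_k)\Big|\Big).$$
By construction, $\sum_S\lambda_kN'_k=B+O(m')$. By Lemma 1(ii), $\mathbb E|\sum_S\lambda_kN_k-B|=O(\sqrt B)$. Hence $\mathbb E|N_k-N'_k|=O(m')$.

Given all other randomness, $N_k$ and $N'_k$ are stopping times for the outcome sequence of arm $k$. So the corresponding partial sums of $\Pi c$ differ by $O(\sqrt{m'})$ in $L^2$.

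By Lemma 1(ii), the oracle makes $O(\sqrt B)$ pulls outside $S$ in expectation, and their noise is $O(B^{1/4})$. The added Gaussian noise is $O(L^2B^{1/6})$. Therefore $\mathbb E|Z-\Pi M|=O(\sqrt{m'})$, and Lemma 1(i) gives
$$\mathbb Eg(Z)\le\ell^*+O(\sqrt{m'}).\tag{6}$$

*Step 3: the loss of the algorithm.* Consider its sequence of pulls after sampling, ignoring both halting and the switch to Finish. Let $t_0$ be the end of the greedy blocks, and $t_1$ the first time that $\mathbf 1\cdot x\le s_0\|b\|$.

The sum of $\lambda_k$ over the pulls up to $t_0$ is $B+O(m')$. The sum up to $t_1$ is $B+O(m)$ plus a martingale of $L^2$ norm $O(\sqrt B)$. Hence $\mathbb E|t_0-t_1|=O(m')$.

Let $x_0$ be the state at the end of sampling. Since $\Pi x$ is a martingale,
$$\mathbb Eg(x_{t_1})\le\mathbb Eg(Z^{\rm greedy})+O\big(\sqrt{m'}+|\Pi x_0|\big).$$
On the clean event, $x$ stays within $O(\sqrt{BL})$ of the line through $b$. There is thus no halting before $t_1$, and Lemma 5 applies at $t_1$ with $\Delta\cdot N=O(\sqrt m)$.

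Now combine this with (5) and (6), and average over the samples. We have $\mathbb Em'=O(m)$, $\mathbb E|\Pi x_0|=O(\sqrt m)$ and $\mathbb EW=O(1)$. Hence
$$\mathbb E\ell-\ell^*\le O\big(\sqrt m+B/m+\sqrt B\,m^{-1/4}+\rho\big)=O(B^{1/3}).\qquad∎$$

## 6. Lower bounds.

### 6.1. A common construction.

It suffices to take $C\in\{3,4\}$, since unused resources can be added. The last resource is time: every pull consumes one unit of it, $b(C)=1$, and $B$ is an integer. Constants in this section are uniform in the parameters of the examples.

The *main* arms have means spanning a space $V$ of codimension two, with $b$ in the relative interior of their cone. Four *corrective* arms $(i,\pm)$, for $i=1,2$, have means $b\pm d_i/4$. Let $z_i$ be the linear form that vanishes on $V$ and satisfies $z_i(d_j)=\mathbf 1_{i=j}$. In each example, $|z_1(x)|+|z_2(x)|\le2\|x\|$.

The mean rewards are $r_k=\|a_k\|/4-\Delta_k$. Here $\Delta_k$ is $0$ for main arms, $1/40$ for $(1,\pm)$, and $\vartheta/40$ for $(2,\pm)$, with $\vartheta\in[1/2,1]$. We take $\bar y=\mathbf 1/4$. Unless stated otherwise, $\vartheta=1$ and the realized reward is $\|c\|/4-\Delta_k$, so that it reveals nothing beyond $c$.

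Let $N_i^\pm$ count the corrective pulls. Let $N_i^{\rm wrong}$ equal $N_i^-$ if $z_i(M)\ge0$, and $N_i^+$ otherwise. Since $z_i(x)=z_i(M)-(N_i^+-N_i^-)/4$,
$$|z_i(x)|+(N_i^++N_i^-)/4\ge|z_i(M)|+N_i^{\rm wrong}/2.$$
Every algorithm therefore satisfies
$$10\ell+O(1)\ge|z_1(M)|+\vartheta|z_2(M)|+(N_1^{\rm wrong}+N_2^{\rm wrong})/4,\tag{7}$$
$$\|x\|+\sum_{i,\pm}N_i^\pm=O(1+|\ell|).\tag{8}$$

Conversely, consider a state $x=s_0b+O(\sqrt{BL})$. We can write $x=Au$, where $u\ge0$ puts weight $4|z_i(x)|$ on the corrective arm of matching sign and the rest on main arms. By executing $\lfloor(1-L/\sqrt{s_0})u\rfloor$, an oracle finishes with an expected additional loss of at most
$$\big(|z_1(x)|+\vartheta|z_2(x)|\big)/10+O(\rho).\tag{9}$$
In particular, $\ell^*=O(\sqrt B)$. In Sections 6.2 and 6.3 we may assume that the learner has $\mathbb E\ell=O(\sqrt B)$, as its regret exceeds $\sqrt B$ otherwise.

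Each example has two *tied* main arms with equal means. We generate the $t$-th tied pull from the $t$-th element of a common noise sequence, whichever arm $k_t$ is chosen. After the game ends, we set $k_t=1$. Then $k_t$ is predictable for the filtration $(\mathcal G_t)$ that reveals this sequence one term at a time and all other randomness at the start. The symbols $\zeta_t,\zeta'_t,\zeta''_t$ denote independent uniform signs.

**Lemma 10.** *Let $I$ be a bounded interval and $0<h_B\to0$. Suppose the Borel set $\Theta_B$ contains $\theta$ or $\theta+h_B$ whenever both lie in $I$. Then almost every $\theta\in I$ belongs to infinitely many $\Theta_B$.*

*Proof.* For every subinterval $I'$, we have $|\Theta_B\cap I'|\ge(|I'|-h_B)/2$. So $\limsup_B\Theta_B$ occupies at least half of every subinterval. Apply Lebesgue's density theorem. ∎

### 6.2. Four resources: proof of Theorem 2(a).

Let $b=(\frac12,\frac12,\frac12,1)$ and $\theta\in[0,\frac1{20}]$. Let $\delta\le\frac18$ be a small positive constant. Take independent variables $\alpha_i,\alpha'_i,\beta_t,\beta'_t\in\{\frac14,\frac34\}$, with respective means $\frac12+\theta$, $\frac12$, $\frac12-\theta$ and $\frac12$.

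- The $i$-th pull of main arm $0$ consumes $(\alpha_i,\alpha'_i,1,1)$.
- The $t$-th tied pull consumes $(\beta_t,\beta'_t,0,1)+\delta\zeta_te_{k_t}$, where $k_t\in\{1,2\}$.
- The corrective arms are deterministic, with $d_i=e_i$.

Thus $z_1=x(1)-x(4)/2-\theta(2x(3)-x(4))$ and $z_2=x(2)-x(4)/2$.

*Reduction.* Let $n=\lfloor(B-s_0)/2\rfloor$. Let $X_t^i$ be coordinate $i$ of the mean minus realized consumption, summed over the first $n$ outcomes of arm $0$ and the first $t$ tied pulls. Let $\bar X_t^i$ be the same sum without the $\delta$ terms. It does not depend on the policy.

By (8), the numbers of pulls of arm $0$ and of the tied arms are each within $O(s_0)$ of $n$ in $L^1$. Each is a stopping time for its own sequence. Hence $\mathbb E|z_i(M)-X_n^i|=O(\sqrt{s_0})$.

Put
$$\sigma_1^2=\tfrac1{16}-\theta^2,\qquad\sigma_2^2=\tfrac1{16},\qquad p_t^i=p\big(1+(n-t)\sigma_i^2,\bar X_t^i\big).$$
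We have $|p(u,z)-p(u,z')|=O(u^{-3/4}|z-z'|^{1/2})$ and $\mathbb E|X_t^i-\bar X_t^i|\le\delta\sqrt n$. Lemma 2(b) therefore gives
$$\mathbb E\big(|X_n^1|+|X_n^2|\big)=F(\theta)+\delta^2\sum_{t<n}\mathbb E\,p_t^{k_{t+1}}+O(\delta^{5/2}\sqrt B+L),$$
where $F(\theta)$ does not depend on the policy.

An oracle can pull arm $0$ exactly $n$ times, then make $n$ tied pulls with $k_{t+1}\in\arg\min_ip_t^i$, and then apply (9). Comparing this with (7),
$$10R_B(\theta)\ge\delta^2\sum_{t<n}\mathbb E_\theta\big[p_t^{k_{t+1}}-\min_ip_t^i\big]-O(\delta^{5/2}\sqrt B+\rho).\tag{10}$$

*Two nearby parameters.* Let $\theta'=\theta+4/\sqrt n\le\frac1{20}$, and fix $t\le n/2$. For the same outcomes, replacing $\theta$ by $\theta'$ increases $\bar X_t^1$ by $(\theta'-\theta)(n-t)\ge2\sqrt n$. By the central limit theorem, the event
$$E_t=\big\{|\bar X_t^1(\theta)|\le\sqrt n/10,\ \ \sqrt n/2\le\bar X_t^2\le\sqrt n\big\}$$
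has $\mathbb P_\theta(E_t)=\Omega(1)$.

Recall that $0.06\le\sigma_i^2\le0.0625$. On $E_t$, substitution in the Gaussian density gives
$$p_t^2=\Omega(n^{-1/2}),\qquad p_t^1(\theta)\ge2p_t^2,\qquad p_t^1(\theta')\le p_t^2/2.$$
So on $E_t$, arm $1$ is wrong by $\Omega(n^{-1/2})$ under $\theta$, and arm $2$ is wrong by the same order under $\theta'$.

The relevant data include $O(n)$ two-point variables whose laws differ by $O(n^{-1/2})$. Their likelihood ratio has second moment $(1+O(1/n))^{O(n)}=O(1)$. By Cauchy–Schwarz, $\mathbb P_\theta(E)^2=O(\mathbb P_{\theta'}(E))$ for every event $E$ determined by these data and the randomness that does not depend on $\theta$. It follows that
$$\mathbb P_\theta(E_t,\,k_{t+1}=1)+\mathbb P_{\theta'}(E_t,\,k_{t+1}=2)=\Omega(1).$$

Adding (10) at $\theta$ and at $\theta'$ gives
$$R_B(\theta)+R_B(\theta')\ge\delta^2\big(\kappa-O(\sqrt\delta)\big)\sqrt B-O(\rho),$$
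with constants independent of $\delta$. Fix $\delta$ small enough. Lemma 10 then proves the claim for almost every $\theta$. ∎

### 6.3. Three resources: proof of Theorem 2(b).

Let $b=(\frac12,\frac12,1)$ and $\theta,\theta_0\in[0,1]$.

- The only main arms are the tied arms $k=\pm1$. They consume $b-\frac{\zeta_t}8(1,\theta_0+k,0)$.
- The arms $(1,\pm)$ consume $\big(\frac12\pm\frac14,\ \mathrm{Bernoulli}(\frac12\pm\frac\theta4),\ 1\big)$, so $d_1=(1,\theta,0)$.
- The arms $(2,\pm)$ are deterministic, with $d_2=e_2$.

The means depend on $\theta$ but not on $\theta_0$. We have $z_1=x(1)-x(3)/2$ and $z_2=x(2)-x(3)/2-\theta z_1$.

Fix $\theta_0$ and consider $\theta_\pm=\theta_0\pm\eta\in[0,1]$, where $\eta=\kappa_0B^{-1/6}$ and $\kappa_0$ is a small constant. Let $n=\lfloor B-s_0\rfloor$, $n_1=\lfloor n/2\rfloor$ and $m=\lfloor B^{1/3}\rfloor$. Under $\theta_\pm$, set
$$X_t^1=\frac18\sum_{i\le t}\zeta_i,\qquad X_t^2=\frac18\sum_{i\le t}\zeta_i(k_i\mp\eta).$$
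As before, $\mathbb E|z_i(M)-X_n^i|=O(\sqrt{s_0})$. By Kolmogorov's inequality, $\mathbb P(\max_{t\le n}|X_t^i|>\sqrt B)\le1/50$.

The walk $X^1$ does not depend on the policy. For $X^2$, the *right* arm $\pm1$ has variance $\sigma^2=(1-\eta)^2/64$, and the other arm has variance $\sigma^2+\eta/16$. An oracle can pull the right arm $n$ times and then apply (9). By (7) and Lemma 2(b),
$$10R_B\ge\frac\eta{16}\,\mathbb E\sum_{t<n}\mathbf 1\{k_{t+1}\text{ is not right}\}\,p(u_t,X_t^2)+\frac14\mathbb EN_1^{\rm wrong}-O(\rho).\tag{11}$$

*The cost of a wrong choice.* Let $F$ be the event that at least half of $k_1,\dots,k_{n_1}$ are not right. For $t<n_1$ and $|X_t^2|\le\sqrt B$, we have $p(u_t,X_t^2)=\Omega(B^{-1/2})$. The first term of (11) is therefore at least $\Omega(\eta\sqrt B)\,(\mathbb P(F)-1/50)_+$.

*The cost of exploring.* Let $E$ be the event that the arms $(1,\pm)$ are pulled more than $m$ times in total while fewer than $n_1$ tied pulls have been made. On $E$, one of these two arms, identifiable from $\mathcal G_{n_1}$, has been pulled at least $m/2$ times.

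Condition on $\mathcal G_{n_1}$ with $|X_{n_1}^1|\le\sqrt B$. With probability $\Omega(1)$, $X_n^1$ ends beyond $\sqrt B$ on the side that makes this arm wrong. Moreover, $\mathbb P(|z_1(M)-X_n^1|\ge\sqrt B)=o(1)$. Therefore
$$\mathbb EN_1^{\rm wrong}\ge\Omega(m)\,(\mathbb P(E)-1/50)_+-o(m).$$

*One of the two costs is incurred.* The event $E^c\cap\{\sum_{t\le n_1}k_t>0\}$ is determined by the first $m$ outcomes of each arm $(1,\pm)$, together with randomness whose law is the same under $\theta_+$ and $\theta_-$. The relative entropy of those outcomes is $O(m\eta^2)=O(\kappa_0^2)$.

For small $\kappa_0$, Pinsker's inequality shows that the two probabilities of this event differ by at most $1/2$. The first is at least $1-\mathbb P_+(E)-\mathbb P_+(F)$, and the second is at most $\mathbb P_-(F)$. Hence
$$\mathbb P_+(E)+\mathbb P_+(F)+\mathbb P_-(F)\ge1/2.$$
One of these terms is at least $1/6$. So the regret is $\Omega(B^{1/3})$ at $(\theta_+,\theta_0)$ or at $(\theta_-,\theta_0)$.

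Let $\Theta_B$ be the set of $\theta$ at which this bound holds for one of the admissible choices $\theta_0=\theta\pm\eta$. Lemma 10, with $h_B=2\eta$, proves the claim for almost every $\theta$. ∎

### 6.4. Three resources with fixed distributions: proof of Theorem 2(c).

Keep $b=(\frac12,\frac12,1)$. The only main arms are the tied arms $k\in\{1,2\}$, which consume
$$b-\tfrac18\big((\zeta_t,\zeta'_t,0)+\delta\zeta''_te_k\big).$$
Corrective consumption is deterministic, with $d_i=e_i$, so $z_i=x(i)-x(3)/2$. The unknown parameter is $\vartheta\in[\frac12,1]$. The arms $(2,\pm)$ now have Bernoulli rewards, and they are the only source of information about $\vartheta$.

Let $X_t\in\mathbb R^2$ be the value of $(z_1(M),z_2(M))$ after $t$ tied pulls. Define
$$g_\vartheta(X)=|X^1|+\vartheta|X^2|,\qquad U_n(\vartheta)=\min\mathbb Eg_\vartheta(X_n),$$
where the minimum is over predictable choices $(k_t)$. The function $U_n$ is concave in $\vartheta$, nondecreasing in $n$, and $O(\sqrt n)$.

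**Lemma 11.** *For a small enough fixed $\delta>0$, $U_n/\sqrt n$ converges pointwise to a strictly concave function on $[\frac12,1]$.*

*The oracle.* It can follow the optimal rule for $U_B$ until the first $t$ with $B-t\le4\|X_t\|+10$. It then makes $\lfloor4|X_t^i|\rfloor$ corrective pulls of matching sign, for each $i$. A tied pull changes $4\|X\|$ by at most $3/2$, so this plan is feasible and leaves $O(1)$ resources. Since $g_\vartheta(X_t)$ is a submartingale,
$$10\ell^*\le U_B(\vartheta)+O(1).$$

*The learner.* Put $n=\lfloor B-s_0\rfloor$, $m=\lfloor B^{1/3}\rfloor$ and $\eta=B^{-1/6}L^{-1/2}$. We use the following notation.

- $n'$ is the larger of $n$ and the total number of tied pulls.
- $\tau$ is the number of tied pulls before the $(m+1)$-st pull of the arms $(2,\pm)$, capped at $n$. It equals $n$ if there is no such pull.
- On $\{\tau<n\}$, $\varsigma$ is the sign of the arm used most among those $m+1$ pulls.
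- $F=\{\tau<n,\ \varsigma X_{n'}^2<0\}$.

Both $\tau$ and $n'$ are stopping times, and $\varsigma$ is $\mathcal G_\tau$-measurable.

With probability $1-O(B^{-2})$, we have $\max_{t\le B+1}\|X_t\|=O(\sqrt{BL})$. On this event,
$$10\ell+O(1)\ge g_\vartheta(X_{n'})+\frac m8\mathbf 1_F.$$
This follows from (7) if there are at least $n$ tied pulls. Otherwise (8) gives $\ell=\Omega(s_0)$, which dominates the right-hand side.

Put $R'(\vartheta)=R_B(\vartheta)+U_B(\vartheta)-U_n(\vartheta)+1$. We obtain
$$\mathbb E_\vartheta g_\vartheta(X_n)-U_n(\vartheta)=O(R'(\vartheta)),\qquad\mathbb P_\vartheta(F)=O(R'(\vartheta)/m).\tag{12}$$

*One policy is good for two parameters.* Let $\vartheta_1=\vartheta-\eta$ and $\vartheta_2=\vartheta+\eta$. Write $\mathbb E_i$ for expectation under $\vartheta_i$, and $J_t^i$ for the optimal cost-to-go of $U_n(\vartheta_i)$. We bound the excess cost, for $\vartheta_2$, of the learner's behavior under $\vartheta_1$, first before $\tau$ and then after it.

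Before $\tau$, the excess $\mathbb E_1J_\tau^2(X_\tau)-U_n(\vartheta_2)$ is the expected sum of the Bellman gaps up to $\tau$. This sum is nonnegative and $O(B)$. It depends on the rewards of $(2,\pm)$ only through the first $m$ outcomes of each.

The log-likelihood ratio of those outcomes is $O(\eta\sqrt{mL}+m\eta^2)=O(1)$ with probability $1-O(B^{-2})$. So the expected sum under $\vartheta_1$ is at most a constant times the expected sum under $\vartheta_2$, plus $O(1)$. By (12), it is $O(R'(\vartheta_2))$.

After $\tau$, we use $J_t^2(X)-J_t^1(X)\ge2\eta|X^2|$, which follows from Jensen's inequality. It gives
$$\mathbb E_1\big[g_{\vartheta_2}(X_n)-J_\tau^2(X_\tau)\big]\le\mathbb E_1\big[g_{\vartheta_1}(X_n)-J_\tau^1(X_\tau)\big]+2\eta\,\mathbb E_1\big[|X_n^2|-|X_\tau^2|\big].$$
The first term on the right is $O(R'(\vartheta_1))$ by (12). By optional stopping,
$$\mathbb E_1\big[|X_n^2|-|X_\tau^2|\big]\le\mathbb E_1\big[|X_{n'}^2|-\varsigma X_{n'}^2;\ \tau<n\big]=2\,\mathbb E_1\big[|X_{n'}^2|;F\big]=O\big(\sqrt{BL}\,\mathbb P_1(F)+1\big).$$
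Since $\eta\sqrt{BL}=O(m)$, the second term is also $O(R'(\vartheta_1))$.

A single policy is thus within $O(R'(\vartheta_1)+R'(\vartheta_2))$ of optimal for both parameters. Its cost is affine in the parameter, so
$$2U_n(\vartheta)-U_n(\vartheta-\eta)-U_n(\vartheta+\eta)=O\big(R'(\vartheta-\eta)+R'(\vartheta+\eta)\big).$$

*Passing to a fixed instance.* Let $I\subset[\frac12,1]$ be an open interval, and take $\alpha<\beta$ in $I$. By concavity, the integral of the left-hand side over $[\alpha,\beta]$ is at least
$$\eta^2\big(U_n'(\alpha+\eta)-U_n'(\beta-\eta)\big),$$
where the derivatives are one-sided. By Lemma 11, this is at least $\kappa_I\eta^2\sqrt B$ for large $B$. Hence $\int_IR'=\Omega_I(B^{1/6}/L)$.

Next, $\int_{1/2}^1(U_B-U_n)\le L^2$ for infinitely many $B$. Otherwise, iterating $B\mapsto n$ about $\sqrt B/(2L)$ times would give $\int U_B=\Omega(L\sqrt B)$, which is false.

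Thus every open interval contains, for arbitrarily large $B$, a point with $R_B(\vartheta)>B^{1/6}/L^2$. For fixed $B$ there are finitely many histories, so $R_B$ is continuous in $\vartheta$. The sets
$$\bigcup_{B\ge B_0}\{\vartheta:R_B(\vartheta)>B^{1/6}/\ln^2B\}$$
are therefore open and dense. By Baire's theorem they have a common point. ∎

## 7. Concluding remark.

For bounds that depend on the instance through its means, the optimal rate is now determined for every number of resources. If constants may depend on the entire distributions, the rates remain $\ln B$ for $C\le2$ and $\sqrt B$ for $C\ge4$. For $C=3$ under this weaker requirement, we have shown only that the best exponent lies between $1/6$ and $1/3$. Its exact value remains open.

## Appendix A. Proof of Lemma 2.

We have
$$\partial_u\varphi=\tfrac12\partial_z^2\varphi=p,\qquad|\partial_z^3\varphi|=O(1/u),\qquad|\partial_up|=O(u^{-3/2}),\qquad|z|\le\varphi\le|z|+\sqrt u.$$
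Let $\zeta$ be centered and bounded, with variance $\sigma^2$. Let $0\le h=O(1)$ and $u-h\ge1$. Taylor's formula gives
$$\mathbb E\varphi(u-h,z+\zeta)=\varphi(u,z)+(\sigma^2-h)\,p(u,z)+O\big((\sigma^2+h)/u\big).$$
Summing this with a constant $h$ proves (b).

For (a), let $\beta$ bound the increments and put $u_t=U+1+\beta^2-\langle X\rangle_t$. While $u_t\ge1$, the errors sum to $O(\sum_t\sigma_t^2/u_{t-1})=O(\ln u_0)$. So every stopping time $\tau$ with $u_\tau\ge1$ satisfies
$$\mathbb E\varphi(u_\tau,X_\tau)=\sqrt{2u_0/\pi}+O(\ln u_0).$$
For the upper bound, stop at $\tau$ or just before the predictable process $\langle X\rangle$ exceeds $U$, whichever comes first. For the lower bound, stop at $\tau_0$, where $1\le u_{\tau_0}\le1+\beta^2$. ∎

## Appendix B. End of the proof of Lemma 8.

Condition on an outcome of Step-Identify that satisfies Lemma 3. Both coordinates of $w$ are nonzero. Hence $x\ge0$ and $\min_ix(i)<1$ imply
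$$|w\cdot x|\ge\kappa\|x\|-O(1).\tag{13}$$
If the algorithm halts in Phase A, this gives $\|x\|=O(1)$. Otherwise Phase B starts with $D=O(1)$.

Each step changes $D$ and $\|x\|$ by at most $2$. Column $j$ changes $D$ by $-w\cdot a_j+\|a_j\|/L$ in expectation. So in every step that is not bad, $D$ has drift at least $\kappa/L$ if $D\le0$, and at most $-\kappa/L$ if $D>0$.

Let $\theta=\kappa_1/L$ with $\kappa_1$ small, let $\alpha=\theta\kappa/(4L)$, and let $F_t=\cosh(\theta D_t)$. In a step that is not bad, Taylor's formula and $|\sinh|\ge\cosh-1$ give
$$\mathbb E_tF_{t+1}\le(1+O(\theta^2))F_t-4\alpha(F_t-1)\le(1-2\alpha)F_t+4\alpha.$$

Let $N_t^{\rm bad}$ count the bad steps, and put
$$\Phi_t=F_t\exp\big(-\alpha\|x_t\|-N_t^{\rm bad}/L\big).$$
A bad step does not increase $\Phi$, because $2\theta+2\alpha\le1/L$. Since $(1-2\alpha)e^{2\alpha}\le1$, every step satisfies
$$\mathbb E_t\Phi_{t+1}\le\Phi_t+5\alpha e^{-\alpha\|x_t\|}.$$
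The process $e^{-\alpha\|x_t\|}$ is bounded by $1$ and has drift $\Omega(\alpha e^{-\alpha\|x_t\|})$. The additive terms therefore have expected sum $O(1)$, and $\mathbb E\Phi_{\rm end}=O(1)$.

On the clean event, $N^{\rm bad}=O(L)$. Together with (13), this gives
$$\Phi_{\rm end}\ge\Omega(1)\exp\big(\Omega(\|x_{\rm end}\|/L)\big)=\Omega(\|x_{\rm end}\|/L).$$
Hence $\mathbb E\|x_{\rm end}\|=O(L)$. ∎

## Appendix C. Proof of Lemma 9.

Fix $k\in S$. Let $X=-\Pi c$, which is bounded and centered with covariance $\Sigma$. Let $S_j$ be a sum of $j$ independent copies of $X$, and let $X'\sim\mathcal N(0,\Sigma)$. For $h\ge1$, put $Q_i=i\Sigma+h^2I$. For a $1$-Lipschitz function $\phi$, define
$$\phi_i(z)=\mathbb E\phi(z+\mathcal N(0,Q_i)),\qquad\psi_i(z)=\mathbb E\big[\phi_i(z+X)-\phi_i(z+X')\big].$$

Gaussian integration by parts gives, for $l=3,4$,
$$|D^l\phi_i[u_1,\dots,u_l]|=O\Big(|u_1|\prod_{j\ge2}|Q_i^{-1/2}u_j|\Big).$$
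The first two moments of $X$ and $X'$ agree, and $\mathrm{tr}(Q_i^{-1}\Sigma)=O(1/(i+1))$. Taylor's formula therefore gives
$$\sup|\psi_i|=O\Big(\frac1{i+1}\Big),\qquad\mathrm{Lip}(\psi_i)=O\Big(\frac1{h(i+1)}\Big).$$
By telescoping,
$$\mathbb E\phi_0(S_j)-\phi_j(0)=\sum_{i<j}\mathbb E\psi_i(S_{j-1-i}).\tag{14}$$

First take $h=1$. Then (14) gives $\mathcal W(S_j,\mathcal N(0,j\Sigma))=O(L)$ for all $j\le m$.

Now take $h=L^2$ and $j=m$. In the $i$-th term of (14), replace $S_{m-1-i}$ by a Gaussian vector with the same covariance. By the bound just proved, this costs $O(L/(h(i+1)))$. The term then becomes $\psi_{m-1}(0)=O(1/m)$. Summing over $i$, the law of the block increment is within $O(1+L^2/h)=O(1)$ of $\mathcal N(0,Q_m)$.

It remains to replace $Q=Q_m$ by $\hat Q=\hat Q_k$. Expanding in the eigenbases of the two matrices, and using $(\sqrt s-\sqrt t)^2\le(s-t)^2/s$, we get
$$\mathcal W\big(\mathcal N(0,Q),\mathcal N(0,\hat Q)\big)^2\le\|Q^{1/2}-\hat Q^{1/2}\|_F^2\le\|Q^{-1/2}(\hat Q-Q)\|_F^2.$$
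The matrix $\hat Q-Q$ is a sum of $m$ independent copies of $XX^{\mathsf T}-\Sigma$. The last quantity therefore has expectation at most
$$m\,\mathbb E\big[|X|^2X^{\mathsf T}Q^{-1}X\big]=O\big(\mathrm{tr}(Q^{-1}m\Sigma)\big)=O(1).\qquad∎$$

## Appendix D. Proof of Lemma 11.

We use Peng's central limit theorem [16, Theorem 5.1] and Krylov's interior regularity theorem [12, Theorem 6.4.3] in the following form.

> Suppose each increment of a walk $S_n$ is drawn from an adaptively chosen member of a finite family of bounded centered laws with positive definite covariances $\Sigma_k$. For Lipschitz $\phi$, the minimum of $\mathbb E\phi(S_n/\sqrt n)$ converges to $u(1,0)$, where
> $$\partial_su=\tfrac12\min_k\mathrm{tr}(\Sigma_kD^2u),\qquad u(0,\cdot)=\phi.$$
> The solution is continuous, has linear growth, and is locally $C^{1+\alpha/2,\,2+\alpha}$ in $s>0$. The exponent $\alpha$ depends only on the dimension and the ellipticity bounds.

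Put $H=\partial_{11}-\partial_{22}$ and $a=\frac12+\frac{\delta^2}4$, and write $\nabla^2$ for the Laplacian. Then $U_n(\vartheta)/\sqrt n\to u_\vartheta(1,0)/8$, where
$$\partial_su_\vartheta=a\nabla^2u_\vartheta-\tfrac{\delta^2}4|Hu_\vartheta|,\qquad u_\vartheta(0,\cdot)=g_\vartheta.$$
The limit is concave in $\vartheta$. Suppose that it is affine on an interval $[\vartheta_1,\vartheta_2]$. Let $u_1,u_2$ be the solutions at the endpoints, and $u_0$ the solution at the midpoint.

*All three solutions solve one linear equation.* Let $\chi=\mathrm{sgn}(Hu_0)$, with $\mathrm{sgn}\,0=0$, and let $\mathcal L=a\nabla^2-\frac{\delta^2}4\chi H$. Then $\partial_su_0=\mathcal Lu_0$, and $\partial_su_i\le\mathcal Lu_i$ for $i=1,2$.

The function $u_0-(u_1+u_2)/2$ is thus a supersolution with zero initial value, so it is nonnegative. It vanishes at $(1,0)$. By the strong maximum principle, it vanishes for all $s\le1$. Both inequalities are then equalities, which means that $|Hu_i|=\chi Hu_i$.

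Consequently, the function
$$\tilde u=\frac{\vartheta_2u_1-\vartheta_1u_2}{\vartheta_2-\vartheta_1}$$
solves $\partial_s\tilde u=\mathcal L\tilde u$ for $s\le1$, with initial value $|z_1|$. Moreover,
$$H\tilde u=0\quad\text{wherever}\quad Hu_0=0.\tag{15}$$

*Estimates uniform in $\delta$.* The two diagonal coefficients of $\mathcal L$ lie in $[\frac12,\frac{1+\delta^2}2]$. By comparison,
$$\varphi(s,z_1)\le\tilde u\le\varphi((1+\delta^2)s,z_1).$$
The same bounds hold for $u_0$, with $\varphi(\cdot,z_1)+\vartheta_0\varphi(\cdot,z_2)$ in place of $\varphi(\cdot,z_1)$, where $\vartheta_0$ is the midpoint.

Let $u$ be either $\tilde u$ or $u_0$. Any segment joining two points with different values of $\chi$ contains a zero of $Hu_0$, and hence, by (15), a zero of $Hu$. So on convex sets, the parabolic Hölder seminorm of $\chi Hu$ is at most twice that of $Hu$.

Apply the interior Schauder estimate to $(\partial_s-a\nabla^2)u=-\frac{\delta^2}4\chi Hu$ on the cylinder $(\frac14,1]\times\{|z|<3\}$. In the usual norms weighted by the distance to the parabolic boundary, it gives
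$$\|u\|^*_{2+\alpha}\le O(1)+O(\delta^2)\,\|u\|^*_{2+\alpha}.$$
The norm is finite by interior regularity. It is therefore bounded uniformly for small $\delta$.

*The contradiction.* Suppose that affine intervals exist along a sequence $\delta\to0$. Pass to a subsequence along which their midpoints converge to some $\vartheta_*\in[\frac12,1]$. By the estimates above and Arzelà–Ascoli, uniformly on $\{s=1,\ |z|\le2\}$,
$$H\tilde u\to2p(1,z_1)>0,\qquad Hu_0\to2p(1,z_1)-2\vartheta_*p(1,z_2).$$
The second limit is positive at $(0,2)$ and negative at $(2,0)$. So for small $\delta$, $Hu_0$ vanishes at a point where $H\tilde u>0$. This contradicts (15). ∎
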